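\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A short proof of non-radial scattering]
{A short proof of scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Holmer and Roudenko proved that $H^1$ solutions of the 3D focusing cubic nonlinear Schr\"odinger equation scatter below the ground state threshold. Dodson and Murphy later found a proof without concentration compactness. This note gives a shorter one. We apply the interaction Morawetz inequality with two explicit convex weights, and each of the resulting estimates absorbs the error term of the other. This bounds the solution a priori in $L^4(\R^3\times\R)$, and scattering follows as in the defocusing case.
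\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the long-time behavior of solutions to the focusing cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{E:NLS}
i\partial_tu+\Delta u+|u|^2u=0,\qquad u(\cdot,0)=u_0\in H^1(\R^3).
\end{equation}
Its flow preserves the mass and the energy,
$$
M[u]=\int|u|^2\,dx,\qquad E[u]=\frac12\int|\nabla u|^2\,dx-\frac14\int|u|^4\,dx.
$$
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-Q+\Delta Q+Q^3=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and put
$$
\kappa=\|Q\|_2\|\nabla Q\|_2 .
$$
A global solution is said to \emph{scatter in $H^1$} if $e^{-it\Delta}u(t)$ has limits in $H^1$ as $t\to+\infty$ and as $t\to-\infty$. The standing wave $e^{it}Q$ does not scatter. That solutions below it do was shown by Holmer-Roudenko \cite{HR} for radial data and by Duyckaerts-Holmer-Roudenko \cite{DHR} in general. We give a new proof of the latter result.

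\begin{theorem}\label{T:main}
Assume that $u_0\in H^1(\R^3)$ satisfies
\begin{equation}\label{E:threshold}
M[u_0]E[u_0]<M[Q]E[Q],\qquad \|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2 .
\end{equation}
Then the solution $u$ of \eqref{E:NLS} is global and scatters in $H^1$. Moreover,
\begin{equation}\label{E:L4}
\int_\R\int_{\R^3}|u|^4\,dx\,dt\le\kappa\,e^{17\kappa^2/\delta^3}M[u_0],
\quad\text{where }\ \delta=1-\Big(\frac{M[u_0]E[u_0]}{M[Q]E[Q]}\Big)^{1/2}.
\end{equation}
\end{theorem}

The proof in \cite{DHR} uses the method of Kenig-Merle \cite{KM}: a profile decomposition produces a minimal nonscattering solution, which is excluded by a virial argument once the motion of its center is under control. The simplest earlier proof known to us, and the closest to ours, is that of Dodson-Murphy \cite{DM2}, which follows their radial argument \cite{DM1}. They prove an interaction Morawetz estimate by cutting the solution off to balls, applying a Galilean boost on each ball, and averaging over centers, radii and times. The errors are small on average but are not shown to be integrable in time, so two further steps are needed. A local smoothing argument converts the estimate into smallness of a critical norm on some long time intervals. A scattering criterion, in the spirit of Tao \cite{Tao}, then converts this smallness into scattering.

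Here we prove \eqref{E:L4} directly, which removes both of those steps as well as the boosts and the average over centers. Normalize the mass to be $1$, and for a compact time interval $I$ let
\begin{equation}\label{E:XY}
X=\int_I\int|u(x,t)|^4\,dx\,dt,\qquad
Y=\int_I\iint_{|x-y|<1}|u(x,t)|^4|u(y,t)|^2\,dx\,dy\,dt .
\end{equation}
There are two ingredients. The weight $|x|$ of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} controls $X$, and the error caused by the focusing sign reduces to $Y$ (\S\ref{S:X}). A weight that behaves like $|x|^2\log(L/|x|)$ for $|x|\ll L$ controls $Y\log L$, and its \emph{only} error is a multiple of $X$ (\S\ref{S:Y}). Thus
$$
X\le C+CY,\qquad Y\log L\le CL+CX,
$$
with $C$ independent of $I$ and $L$. One large value of $L$ then bounds $X$.

This mutual absorption, and the weighted Gagliardo-Nirenberg inequality that makes it possible (Lemma \ref{L:GN}), are what we believe to be new. The other ideas have a history. Lemma \ref{L:Morawetz} is known: it is the inequality of \cite{CKSTT} for a general convex weight, with the phase of $u$ discarded as in Planchon-Vega \cite{PV}. Logarithmic averaging over radii in interaction estimates goes back to \cite{CKSTT2}, and its combination with the sharp Gagliardo-Nirenberg inequality to Dodson \cite{D} and to \cite{DM2}. The reduction from $u$ to $|u|$ also appears in the recent work of Su-Zhao \cite{SZ} and Chung-Han \cite{CH} on the 3D focusing energy-critical equation. They obtain an $L^4_{x,t}$ bound for the high frequencies of a minimal counterexample, using its compactness and a weight with a time-dependent radius.

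\section{Interaction Morawetz and weighted Gagliardo-Nirenberg inequalities}
\label{S:tools}

We take four standard facts for granted; see \cite{Caz} for (a) and (b), and \cite{W} for (c).
\begin{enumerate}
\item[(a)] \emph{Local theory.} Problem \eqref{E:NLS} has a unique maximal solution, continuous in time with values in $H^1$. It lies in $L^{8/3}_tW^{1,4}_x$ on compact time intervals, conserves $M$ and $E$, and is global if its $H^1$ norm stays bounded.
\item[(b)] \emph{Strichartz estimate.} On any time interval containing $t_0$,
$$
\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^{8/3}_tL^4_x}\le C\|v(t_0)\|_2+C\|(i\partial_t+\Delta)v\|_{L^{8/5}_tL^{4/3}_x}.
$$
\item[(c)] \emph{Sharp Gagliardo-Nirenberg inequality.} We have $M[Q]E[Q]=\kappa^2/6$ and
\begin{equation}\label{E:GN}
3\|g\|_4^4\le\frac4\kappa\,\|g\|_2\|\nabla g\|_2^3,\qquad g\in H^1.
\end{equation}
\item[(d)] \emph{Hardy's inequality.} For $g\in H^1$, $\big\||x|^{-1}g\big\|_2\le2\|\nabla g\|_2$.
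\end{enumerate}
Recall also that if $u\in H^1$, then $|u|\in H^1$ and $\|\nabla|u|\|_2\le\|\nabla u\|_2$.

By a \emph{weight} we mean an even, convex, Lipschitz function $a$ on $\R^3$ such that the distributional derivatives $a_{jk}=\partial_j\partial_ka$ are functions bounded by $C/|x|$, and $\Delta^2a$ is a finite measure. For real $f\in H^1$, summing over repeated indices, we set
$$
D_a[f]=\int\Big(4\,(a_{jk}*f^2)\,\partial_jf\,\partial_kf-(\Delta^2a*f^2)\,f^2-(\Delta a*f^2)\,f^4\Big)\,dx .
$$
The integral converges absolutely. Indeed, $f^2\in L^1\cap L^2$ and $|x|^{-1}\in L^\infty+L^2$, so $a_{jk}*f^2\in L^\infty$ and $\Delta^2a*f^2\in L^2$.

\begin{lemma}[Interaction Morawetz inequality]\label{L:Morawetz}
If $a$ is a weight and $u\in C(I;H^1)$ solves \eqref{E:NLS} on a compact interval $I$, then
$$
\int_ID_a\big[|u(t)|\big]\,dt\le4\|\nabla a\|_\infty\,\sup_{t\in I}\|u(t)\|_2^3\|\nabla u(t)\|_2 .
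$$
\end{lemma}

\begin{proof}
\emph{Step 1. Smooth weights.} Suppose that $a$ is smooth and that all its derivatives of positive order are bounded. Let $f=|u|$ and $p=2\im(\bar u\nabla u)$. The local conservation laws of mass and momentum read
$$
\partial_tf^2=-\partial_kp_k,\qquad
\partial_tp_j=-4\,\partial_k\re(\partial_j\bar u\,\partial_ku)+\partial_j\Delta f^2+\partial_jf^4 .
$$
(They hold in the sense of distributions for $H^1$ solutions: mollify $u$ in $x$, compute, and pass to the limit using $|u|^2u\in C(I;L^2)$.) All the densities here belong to $C(I;L^1)$, so we may differentiate
$$
z(t)=\int p\cdot(\nabla a*f^2)\,dx .
$$
Put $q=p/(2f)$ where $u\ne0$, and $q=0$ elsewhere. Where $u\neq0$ we have $\bar u\nabla u/f=\nabla f+iq$, and $\nabla u$, $\nabla f$ vanish a.e.\ on $\{u=0\}$. Hence, a.e.,
$$
p=2fq,\qquad\re(\partial_j\bar u\,\partial_ku)=\partial_jf\,\partial_kf+q_jq_k .
$$
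Integrating by parts, we find
$$
z'=D_a[f]+4\iint a_{jk}(x-y)\big(f(y)^2q_j(x)q_k(x)-f(x)f(y)q_j(x)q_k(y)\big)\,dx\,dy .
$$
Since $a$ is even, symmetrization in $x$ and $y$ turns the last term into
$$
2\iint a_{jk}(x-y)Z_jZ_k\,dx\,dy,\qquad Z=f(y)q(x)-f(x)q(y),
$$
which is nonnegative by convexity. Thus $D_a[f]\le z'$. Integrate over $I$ and use $|z|\le2\|\nabla a\|_\infty\|u\|_2^3\|\nabla u\|_2$.

\medskip\noindent
\emph{Step 2. General weights.} Let $\eta_\sigma\ge0$ be an even mollifier. Step 1 applies to $a*\eta_\sigma$, whose gradient is bounded by $\|\nabla a\|_\infty$. Replacing $a$ by $a*\eta_\sigma$ in $D_a[f]$ amounts to replacing $f^2$ by $\eta_\sigma*f^2$ in the three convolutions. As $\sigma\to0$, $\eta_\sigma*f^2\to f^2$ in $L^1\cap L^2$. Therefore $D_{a*\eta_\sigma}[f]\to D_a[f]$, with a bound depending only on $a$ and $\|f\|_{H^1}$. Dominated convergence in $t$ finishes the proof.
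\end{proof}

The next lemma is a version of \eqref{E:GN} with the factor
$$
\ell(x)=\max\Big(\log\frac L{|x|},\,0\Big),\qquad L>0 .
$$
What matters is that its last term is quartic in $f$, with a coefficient that does not depend on $L$.

\begin{lemma}[Weighted Gagliardo-Nirenberg inequality]\label{L:GN}
Let $0<\delta<1$, and let $f\in H^1$ be real with $\|f\|_2\|\nabla f\|_2\le(1-\delta)\kappa$. Then, for every $L>0$,
\begin{equation}\label{E:wGN}
4\int\ell\,|\nabla f|^2+3\int_{|x|<L}\frac{f^2}{|x|^2}\ \ge\ 3(1+\delta^2)\int\ell\,f^4-\frac{48}\delta\int f^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|x|$ and $\eps=\delta/2$. For $R>0$ define
$$
\chi_R=\max(1-s,0),\qquad s=(r/R)^\eps .
$$
Since $|\nabla\chi_R|\le\eps/r$, Hardy's inequality gives $\|\nabla(\chi_Rf)\|_2\le(1+\delta)\|\nabla f\|_2$. Hence $\|\chi_Rf\|_2\|\nabla(\chi_Rf)\|_2\le(1-\delta^2)\kappa$, and \eqref{E:GN} yields
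\begin{equation}\label{E:cut}
3\int\chi_R^4f^4\le4(1-\delta^2)\int|\nabla(\chi_Rf)|^2 .
\end{equation}
We have $|\nabla(\chi_Rf)|^2=\chi_R^2|\nabla f|^2+\nabla\chi_R\cdot\nabla(\chi_Rf^2)$, and $-\Delta\chi_R=\eps(1+\eps)s/r^2$ for $r<R$. An integration by parts on the ball $r<R$ therefore gives
\begin{equation}\label{E:ibp}
\int|\nabla(\chi_Rf)|^2=\int\chi_R^2|\nabla f|^2+\eps(1+\eps)\int_{r<R}s(1-s)\,\frac{f^2}{r^2}.
\end{equation}
(For smooth $f$ there is no boundary term, because $\chi_R=0$ at $r=R$ and $r^2|\nabla\chi_R|\to0$ as $r\to0$. The general case follows by density and Hardy's inequality.)

Insert \eqref{E:ibp} into \eqref{E:cut} and integrate over $0<R<L$ against $dR/R$. Points with $r\ge L$ do not contribute. For fixed $r<L$ only $R\in(r,L)$ contributes, and $dR/R=-ds/(\eps s)$. Using $(1-s)^4\ge1-4s$, we get
$$
\int_r^L\chi_R^4\,\frac{dR}R\ge\ell-\frac4\eps,\qquad
\int_r^L\chi_R^2\,\frac{dR}R\le\ell,\qquad
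\eps(1+\eps)\int_r^Ls(1-s)\,\frac{dR}R\le\frac{1+\eps}2\le\frac34 .
$$
Denoting the left side of \eqref{E:wGN} by $G$, we conclude that
$$
3\int\ell\,f^4-\frac{24}\delta\int f^4\le(1-\delta^2)\,G .
$$
Multiplication by $1+\delta^2\le2$ gives \eqref{E:wGN}.
\end{proof}

\section{Outline of the proof of the main result}
\label{S:outline}

We may assume $u_0\ne0$. The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves \eqref{E:threshold} and $\delta$, and it divides both sides of \eqref{E:L4} by $\lambda$. So we may also assume $M[u]=1$.

We first recall the trapping argument of \cite{HR}. By (c), the continuous function $h(t)=\|\nabla u(t)\|_2/\kappa$ satisfies
$$
3h^2-2h^3\le\frac{6E[u]}{\kappa^2}=\frac{M[u]E[u]}{M[Q]E[Q]}<1 .
$$
Thus $h$ never takes the value $1$. Since $h(0)<1$, we have $0<h<1$ throughout, and then $h^2\le3h^2-2h^3$. It follows that $0<\delta<1$ and $h\le1-\delta$. By (a), $u$ is global, and $f=|u(t)|$ satisfies
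\begin{equation}\label{E:trap}
\|f\|_2=1,\qquad\|\nabla f\|_2\le\|\nabla u(t)\|_2\le(1-\delta)\kappa\qquad\text{for all }t\in\R .
\end{equation}

Fix a compact interval $I$ and define $X$ and $Y$ by \eqref{E:XY}. Note that $Y\le X<\infty$. For every weight $a$, Lemma \ref{L:Morawetz} and \eqref{E:trap} give
\begin{equation}\label{E:Mor}
\int_ID_a[f]\,dt\le4\kappa\|\nabla a\|_\infty .
\end{equation}
In \S\ref{S:X} and \S\ref{S:Y} we make two choices of $a$ in \eqref{E:Mor}. In \S\ref{S:end} we combine the results to prove \eqref{E:L4} and deduce scattering.

\section{Control of the $L^4$ norm}
\label{S:X}

\begin{proposition}\label{P:X}
We have $19X\le4\kappa+\kappa^2Y$.
\end{proposition}

\begin{proof}
Take $a(x)=|x|$. Then $\Delta a=2/|x|$, and $-\Delta^2a$ is $8\pi$ times the Dirac mass at the origin. Dropping the nonnegative Hessian term, we obtain
$$
D_a[f]\ge\int\Big(8\pi-\int\frac{2f(y)^2}{|x-y|}\,dy\Big)f(x)^4\,dx .
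$$
Now $2/r\le2$ for $r\ge1$, and $2/r\le\kappa^{-2}r^{-2}+\kappa^2$ for $r<1$. By Hardy's inequality and \eqref{E:trap},
$$
\int\frac{2f(y)^2}{|x-y|}\,dy\le2+4+\kappa^2\int_{|x-y|<1}f(y)^2\,dy .
$$
Hence \eqref{E:Mor} gives $(8\pi-6)X-\kappa^2Y\le4\kappa$, and $8\pi-6>19$.
\end{proof}

\section{Control of the short-range interaction}
\label{S:Y}

\begin{proposition}\label{P:Y}
For every $L>1$, we have $\delta^2\,Y\log L\le2\kappa L+17\delta^{-1}X$.
\end{proposition}

\begin{proof}
Let $a$ be the radial function with $a(0)=0$ and
$$
a'(r)=\begin{cases}\frac43r+r\log\frac Lr,&r\le L,\\[3pt]\frac32L-\frac{L^3}{6r^2},&r\ge L.\end{cases}
$$
Then $a'$ is continuous, $0\le a'\le\frac32L$, and
$$
a''=\begin{cases}\frac13+\log\frac Lr,&r\le L,\\[3pt]\frac{L^3}{3r^3},&r\ge L,\end{cases}
\qquad
\Delta a=\begin{cases}3+3\log\frac Lr,&r\le L,\\[3pt]\frac{3L}r,&r\ge L.\end{cases}
$$
The eigenvalues of the Hessian are $a''$ and $a'/r$, and both are at least $\ell$. The function $\Delta a$ is $C^1$ across $r=L$ and harmonic for $r>L$. Its logarithmic singularity produces no point mass in $\Delta^2a$. Therefore
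\begin{equation}\label{E:weight}
(a_{jk})\ge\ell\,\mathrm{Id},\qquad-\Delta^2a=\frac3{r^2}\,\mathbf 1_{\{r<L\}},\qquad\Delta a\le3\ell+3 .
\end{equation}
Since also $|a_{jk}|\le\Delta a\le3L/r$, the function $a$ is a weight.

Write $f_y=f(\cdot+y)$. By \eqref{E:weight}, and then by Lemma \ref{L:GN} applied to each $f_y$, as \eqref{E:trap} allows,
\begin{align*}
D_a[f]&\ge\int f(y)^2\bigg(4\int\ell\,|\nabla f_y|^2+3\int_{|x|<L}\frac{f_y^2}{|x|^2}-3\int(\ell+1)f_y^4\bigg)dy\\
&\ge\int f(y)^2\bigg(3\delta^2\int\ell\,f_y^4-\frac{51}\delta\int f^4\bigg)dy .
\end{align*}
We have $\|f\|_2=1$, $\ell\ge0$, and $\ell\ge\log L$ on the unit ball. Thus \eqref{E:Mor} gives $3\delta^2\,Y\log L-51\delta^{-1}X\le6\kappa L$.
\end{proof}

\section{Space-time bound and scattering}
\label{S:end}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Step 1. The bound \eqref{E:L4}.} Choose $L$ so that $\log L=17\kappa^2/\delta^3$. Proposition \ref{P:Y} then gives $\kappa^2Y\le\kappa L+X$, and Proposition \ref{P:X} gives
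$$
19X\le4\kappa+\kappa L+X .
$$
As $X$ is finite, it follows that $X\le\kappa L$. This holds for every compact interval $I$, which proves \eqref{E:L4}.

\medskip\noindent
\emph{Step 2. Scattering.} This step is the same as for the defocusing equation. By \eqref{E:trap} and Sobolev embedding, $u\in L^\infty_tL^4_x$. Together with \eqref{E:L4}, this gives $u\in L^8(\R;L^4)$. On any time interval, H\"older's inequality yields
\begin{equation}\label{E:Holder}
\big\||u|^2u\big\|_{L^{8/5}_tW^{1,4/3}_x}\le C\|u\|_{L^8_tL^4_x}^2\|u\|_{L^{8/3}_tW^{1,4}_x},
\end{equation}
so that (b), applied to $u$ and $\nabla u$, gives
$$
\|u\|_{L^{8/3}_tW^{1,4}_x}\le C_1\|u\|_{L^\infty_tH^1_x}+C_1\|u\|_{L^8_tL^4_x}^2\|u\|_{L^{8/3}_tW^{1,4}_x}.
$$
Divide $\R$ into finitely many intervals on which $C_1\|u\|_{L^8_tL^4_x}^2\le\frac12$. On a compact subinterval of any of them, the last term is finite by (a) and can be absorbed. Hence $u\in L^{8/3}(\R;W^{1,4})$, and $|u|^2u\in L^{8/5}(\R;W^{1,4/3})$ by \eqref{E:Holder}. Finally, Duhamel's formula and (b) show that
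$$
\big\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\big\|_{H^1}\le C\big\||u|^2u\big\|_{L^{8/5}([t_1,t_2];W^{1,4/3})}\longrightarrow0
$$
as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. So $e^{-it\Delta}u(t)$ converges in $H^1$ in both time directions.
\end{proof}

\begin{remark}
When $M[u]=1$, the number of intervals in Step 2 is bounded in terms of $\delta$. The Strichartz estimates for the other admissible pairs, Sobolev embedding and scaling then bound the critical norm $\|u\|_{S(\dot H^{1/2})}$ of \cite{DHR} by a function of $\delta$ alone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CH} P.-H. Chung and D. Han, \emph{Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.10658.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

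\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{D} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015), 1589--1618.

\bibitem{DM1} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{DM2} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. 25 (2018), 1805--1825.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008), 1233--1250.

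\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

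\end{thebibliography}

\end{document}
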